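\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\smallskip\emph{Proof}: }
\newcommand{\done}{\hfill$\Box$}

\begin{document}
\title{Average Rate of Downlink MIMO Heterogeneous Cellular Networks over Generalized Fading Channels --\\ Exact Formula and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we compute the average rate of downlink heterogeneous cellular networks with any number of transmit and receive antennas. The Base Stations (BSs) of each tier form a Poisson Point Process (PPP), the association is based on long--term biased received power, and the rate is the log--determinant mutual information of a receiver that knows the interference covariance. The fading matrices may have any distribution with finite mean power. We show that the single--antenna formula of Di Renzo, Guidotti, and Corazza remains valid once the Moment Generating Function (MGF) is allowed to take values in a finite--dimensional commutative algebra. If the interfering channels are isotropic at the receiver, the result is a two--fold integral for any number of antennas, and a single integral for interference--limited networks with one path--loss exponent. Otherwise, one average over the unit sphere is added. We then solve two extremal problems for networks with one path--loss exponent. First, if serving and interfering links have the same fading distribution, the rate with $n$ receive antennas is at most $n$ times the rate of the unfaded single--antenna network, and this bound is sharp. Second, under Rayleigh fading with arbitrary independent shadowing, equal power on all transmit antennas is the best common input covariance at every signal--to--noise ratio.
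\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{or} single--antenna links, the average rate of a Poisson cellular network is well understood. It was obtained from the coverage probability in \cite{ABG} for one tier and in \cite{Jo} for several biased tiers. Di Renzo, Guidotti, and Corazza \cite{DGC} then used a lemma of Hamdi \cite{Hamdi} to express it, for arbitrary fading, as a two--fold integral that involves only the MGFs of the channel gains \cite[Theorems 1 and 2]{DGC}. They left Multiple--Input Multiple--Output (MIMO) transmission for future work.

\subsection{Stochastic Geometry Modeling of MIMO Cellular Networks}
With several receive antennas, the rate is a log--determinant and the interference is a Poisson sum of random matrices. The scalar method rests on the identity $e^{-(x+y)}=e^{-x}e^{-y}$, which fails for these matrices. The analyses known to us avoid this difficulty in one of three ways.

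The first is to fix a linear receive filter, which makes the problem scalar. Zero--forcing and Minimum Mean Square Error (MMSE) filters are studied under Rayleigh fading in \cite{Shoj,Veetil} for cellular networks and in \cite{Louie,Lee} for ad hoc networks. The second is to keep the log--determinant but to replace the interference by white noise of the same local--average power. This is the approach of George \emph{et al.} \cite{George}, who point out how hard the model with faded interference is to extend to MIMO. The third is to fix finitely many interferers with uncorrelated Rayleigh fading, for which Chiani, Win, and Shin \cite{CWS} give an exact determinantal formula.

Spatially colored interference also affects the design of the transmitter. Isotropic inputs are optimal on an isolated Rayleigh link \cite{Telatar}, but Blum \cite{Blum} showed that a single stream can be better under strong interference. Single--stream transmission is also favored in Poisson ad hoc networks with MMSE receivers \cite{Louie}. For cellular networks with linear receivers, an intermediate number of streams is found numerically to be best in \cite{Veetil}.

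\subsection{Analytical Computation of the Average Rate: State of the Art and Paper Contribution}
To our knowledge, no exact expression is available for the log--determinant rate of a Poisson cellular network under general fading. Our contributions are as follows.
\begin{enumerate}
\item \emph{Theorems} \ref{T1} and \ref{T2} remove the single--antenna hypothesis from \cite[Theorems 1 and 2]{DGC}. They allow any antenna correlation, line--of--sight component, rank, and non--Gaussian fading. The main tool is a matrix version of Hamdi's lemma.
\item \emph{Theorem} \ref{T3} finds the maximum of the rate over all fading distributions. For path--loss exponent $4$, it is about $1.60$ nats per receive antenna in the absence of noise.
\item \emph{Theorem} \ref{T4} shows that, under Rayleigh fading, isotropic inputs are optimal among all common input covariances. Hence the rate never decreases with the number of streams, however strong the interference is.
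\end{enumerate}

Several ingredients have earlier sources. Combining one commuting vector with anticommuting variables is the idea of the supersymmetry method \cite{Efetov}, which is applied to invariant ensembles and their sums in \cite{Guhr,MZ}. Our proofs are elementary and use no superintegration. In the isotropic case, our MGF is a polynomial whose product rule is related to finite free convolution \cite{MSS}. For Rayleigh fading, it is essentially the generating function in the MMSE analysis of \cite{GSC}, and similar truncated power series appear as Toeplitz matrices in \cite{Yu}. The reduction of several tiers to one is standard \cite{BK}. The same displacement argument yields the single--antenna case of the bound in \emph{Theorem} \ref{T3}, but it does not apply to matrix gains. We use instead a coupling and a classical Schur--concavity argument \cite{MOA}.

\subsection{Paper Organization}
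Section \ref{S2} defines the model. Sections \ref{S3} and \ref{S4} give the rate of single--tier and multi--tier networks. Section \ref{S5} contains the extremal results, and Section \ref{S6} states what remains open. The longer proofs are in the appendices.

\section{System Model and Problem Statement}\label{S2}
\emph{Notation}: $A\succeq0$ and $A\succ0$ mean that $A$ is Hermitian positive semidefinite and positive definite, respectively. $\mu_{\min}(A)$ is the smallest eigenvalue of $A$. $D_{S,S'}$ is the submatrix of $D$ with rows $S$ and columns $S'$, and $D_{[k]}$ is its leading $k\times k$ block, with $\det D_{[0]}=1$. $\E_U$ is the average over a Haar--distributed $n\times n$ unitary matrix $U$, whose last column is denoted by $v$. We write $x_+=\max\{x,0\}$ and $\ln^+x=(\ln x)_+$. ${}_1F_1$ and ${}_2F_1$ are the confluent and Gauss hypergeometric functions. Rates are in nats.

\subsection{Heterogeneous Cellular Networks Model}
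There are $T$ tiers. The BSs of tier $t$ form a homogeneous PPP in the plane with density $\lambda_t$. They have transmit power $P_t$, path--loss exponent $\alpha_t>2$, and bias $B_t>0$. The PPPs are independent. The typical terminal is at the origin and has $n$ antennas.

A BS $b$ of tier $t$ at distance $d_b$, with channel matrix $H_b$ and normalized input covariance $Q_b$, contributes $P_td_b^{-\alpha_t}G_b$ to the received covariance. We call
\begin{equation}
G_b=H_bQ_bH_b^\dagger\succeq0
\end{equation}
its \emph{gain}. It is an $n\times n$ matrix whatever the number of transmit antennas. The gains are independent of each other and of the positions. In tier $t$, a serving gain is distributed as $G_{t,0}$ and an interfering gain as $G_{t,I}$. As in \cite{DGC}, we assume only that the mean powers $\E\{\tr G_{t,0}\}$ and $\E\{\tr G_{t,I}\}$ are finite. A gain $G$ is \emph{isotropic} if $VGV^\dagger$ has the law of $G$ for every unitary $V$.

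\subsection{Tier and BS Association}
The terminal is served by the BS that maximizes $P_tB_td_b^{-\alpha_t}$. This BS has index $0$ and tier $t^*$. All other BSs interfere.

\subsection{Problem Statement}
Inputs are Gaussian, and the noise has covariance $\sigma^2I$. The terminal knows its own channel and the interference covariance, and it treats interference as noise. The average rate is
\begin{equation}\label{rate}
\cR=\E\left\{\ln\det\left(I+P_{t^*}d_0^{-\alpha_{t^*}}G_0\,(\sigma^2I+Y)^{-1}\right)\right\},\qquad
Y=\sum_{t=1}^T\ \sum_{b\ne0\text{ in tier }t}P_td_b^{-\alpha_t}G_b .
\end{equation}
For $n=1$, this is the quantity computed in \cite{DGC}. We take $\sigma^2>0$ unless stated otherwise, and we set $\SNR_t=P_t/\sigma^2$. Whenever $\sigma^2=0$ is considered, we assume $\sum_t\E\{G_{t,I}\}\succ0$, so that $Y$ is invertible almost surely. By monotone convergence, $\cR$ then increases to its value at $\sigma^2=0$ as $\sigma^2\downarrow0$.

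\section{Single--Tier Cellular Networks}\label{S3}
In this section $T=1$, the tier index is dropped, and $\delta=2/\alpha$.

\subsection{The MGF of a Matrix Gain}
Let $\xi_1,\eta_1,\dots,\xi_{n-1},\eta_{n-1}$ be anticommuting variables, and let $\Alg$ be the complex algebra generated by $1$ and the products $\xi_i\eta_j$. It is \emph{commutative}. A basis is given by
\[
\varepsilon_{S,S'}=\xi_{i_1}\eta_{j_1}\cdots\xi_{i_k}\eta_{j_k},\qquad S=\{i_1<\dots<i_k\},\quad S'=\{j_1<\dots<j_k\},\quad 0\le k\le n-1 .
\]
Every element is a scalar plus a part whose $n$th power vanishes. Exponentials and inverses in $\Alg$ are therefore finite sums. The sum $\|\cdot\|$ of the moduli of the coefficients is a submultiplicative norm. Let $\theta=\sum_i\xi_i\eta_i$, and define a linear map $\cL:\Alg\to\mathbb C$ by
\begin{equation}
\cL\{\varepsilon_{S,S}\}=\frac{(n-|S|)!}{(n-1)!},\qquad \cL\{\varepsilon_{S,S'}\}=0\quad(S\ne S').
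\end{equation}
Since $\theta^k=k!\sum_{|S|=k}\varepsilon_{S,S}$, we have
\begin{equation}\label{Ltheta}
\cL\{\theta^k\}=(n-k)_+,\qquad k\ge0 .
\end{equation}

For a Hermitian $A$ and a unitary $U$, put $a=v^\dagger Av$ and $D=(U^\dagger AU)_{[n-1]}$, and define
\begin{equation}
\langle A\rangle=\sum_{i,j<n}D_{ij}\xi_i\eta_j,\qquad A^U=a-\langle A\rangle\in\Alg .
\end{equation}
The map $A\mapsto A^U$ is linear, and $I^U=1-\theta$. Expanding the exponential gives
\begin{equation}\label{expand}
\exp(-A^U)=e^{-a}\sum_{|S|=|S'|}\det (D_{S,S'})\,\varepsilon_{S,S'} .
\end{equation}
The MGF of a random matrix $X\succeq0$ is
\begin{equation}
\cM_X(z)=\E\{\exp(-zX^U)\}\in\Alg,\qquad z>0 .
\end{equation}
Its dependence on $U$ is not shown. Because $\Alg$ is commutative, the MGF of a sum of independent matrices is the product of their MGFs. For $n=1$, it is the usual MGF. For $n=2$, we have $\theta^2=0$, $\cL\{c_0+c_1\theta\}=2c_0+c_1$, and
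\[
\cM_X(z)=\E\left\{e^{-zv^\dagger Xv}\left[1+z\theta\,(\tr X-v^\dagger Xv)\right]\right\}.
\]

The next two lemmas show that this MGF determines the mean log--determinant.

\begin{lemma}\label{L1}
Let $\Omega(A)=\E_U\,\cL\{\exp(-A^U)\}$. For all $A,A'\succ0$,
\begin{equation}\label{frullani}
\ln\det A-\ln\det A'=\int_0^\infty\left[\Omega(zA')-\Omega(zA)\right]\frac{dz}{z}.
\end{equation}
Moreover, there is a constant $C$, depending only on $n$, such that for all $A\succeq0$,
\begin{equation}\label{bounds}
\E_U\|\exp(-A^U)\|\le Ce^{-\mu_{\min}(A)/2},\qquad \E_U\|\exp(-A^U)-1\|\le C\min\{1,\tr A\}.
\end{equation}

\pf See Appendix \ref{A1}. \done
\end{lemma}

By (\ref{bounds}), $\cM_X(z)$ exists for each $z$ and almost every $U$, with no moment condition on $X$.

\begin{lemma}\label{L2}
Let $X\succeq0$ and $W\succ0$ be independent, and let $\Delta=\ln^+\tr(X+W)+\ln^+(1/\mu_{\min}(W))$ have finite mean. Then
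\begin{equation}\label{hamdi}
\E\left\{\ln\det(I+XW^{-1})\right\}=\int_0^\infty\E_U\,\cL\left\{[1-\cM_X(z)]\,\cM_W(z)\right\}\frac{dz}{z}.
\end{equation}

\pf Apply (\ref{frullani}) with $A=W+X$ and $A'=W$. Use the second bound in (\ref{bounds}) for $z\le1$ and the first for $z>1$. This gives
\begin{equation}\label{fubini}
\int_0^\infty|\Omega(zW)-\Omega(z(W+X))|\,\frac{dz}{z}\le C'(1+\Delta),
\end{equation}
where $C'$ depends only on $n$. Hence the expectation can be moved inside the integral. By (\ref{bounds}), it can also be moved inside $\E_U$. Finally, $\cM_{W+X}=\cM_W\cM_X$. \done
\end{lemma}

For $n=1$, (\ref{hamdi}) is the form of Hamdi's lemma \cite{Hamdi} used in \cite{DGC}.

\subsection{Average Rate for General Fading Channels}
Let $\cM_0$ and $\cM_I$ be the MGFs of the serving and interfering gains.

\begin{theorem}\label{T1}
For any number of antennas and any fading distributions, the average rate of a single--tier network is
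\begin{equation}\label{main}
\cR=\int_0^\infty\!\!\int_0^\infty\E_U\,\cL\left\{[1-\cM_0(z)]\exp\left(-u\cZ(z)-\frac{(1-\theta)z}{\SNR}\Big(\frac{u}{\pi\lambda}\Big)^{\alpha/2}\right)\right\}du\,\frac{dz}{z},
\end{equation}
where
\begin{equation}\label{Z}
\cZ(z)=1+\int_1^\infty\left[1-\cM_I(zs^{-\alpha/2})\right]ds .
\end{equation}
If $\sigma^2=0$, then
\begin{equation}\label{IL}
\cR=\int_0^\infty\E_U\,\cL\left\{\frac{1-\cM_0(z)}{\cZ(z)}\right\}\frac{dz}{z}.
\end{equation}

\pf See Appendix \ref{A2}. \done
\end{theorem}

\begin{remark}
For $n=1$, we have $\theta=0$, $\cL$ is the identity, and $\cZ(z)=\E\{e^{-zG_I}{}_1F_1(1;1-\delta;zG_I)\}$. This is the function $\cM_I+\mathcal T_I$ of \cite{DGC}. An integration by parts in $u$ then turns (\ref{main}) into \cite[Theorem 1]{DGC}, and (\ref{IL}) is \cite[Corollary 3]{DGC}. For every $n$, the rate in (\ref{IL}) is independent of density and transmit power. \done
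\end{remark}

The integrands depend on $U$ only through $v$, because $\cL\{\exp(-A^U)\}$ depends only on $a$ and on the eigenvalues of $D$. Thus $\E_U$ is an average over the unit sphere of $\mathbb C^n$. It disappears when the interferers are isotropic.

\begin{corollary}\label{C1}
Let $G_I$ be isotropic and $G_0$ arbitrary. Then (\ref{main}) and (\ref{IL}) hold without $\E_U$, provided that each MGF is replaced by the polynomial
\begin{equation}\label{iso}
\cM(z)=\sum_{k=0}^{n-1}\frac{(z\theta)^k}{k!}\,\E\left\{e^{-z\tilde G_{nn}}\det\tilde G_{[k]}\right\}.
\end{equation}
Here $\tilde G=V^\dagger GV$, where $G$ is the corresponding gain and $V$ is an independent Haar unitary matrix. The rate is therefore a two--fold integral, and a single integral if $\sigma^2=0$.

\pf Take the expectation of (\ref{expand}) for an isotropic matrix. The result does not depend on $U$. Conjugation by diagonal unitary matrices shows that the terms with $S\ne S'$ vanish. Conjugation by permutations shows that the other coefficients depend only on $|S|$. This gives (\ref{iso}) for $\cM_I$. The average $\E_U$ then acts only on $\cM_0$, and $\E_U\cM_0$ is the MGF of the isotropic matrix $V^\dagger G_0V$. \done
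\end{corollary}

In this case, the integrand is evaluated by arithmetic on polynomials modulo $\theta^n$, followed by (\ref{Ltheta}).

\subsection{Computation of the MGF for Common Fading Channels}
\begin{proposition}\label{P1}
Let $G=\sum_{l=1}^mh_lh_l^\dagger$, where the $h_l\sim\mathcal{CN}(\bar h_l,\Xi_l)$ are independent with arbitrary means and covariances. Then
\begin{equation}\label{rice}
\cM_G(z)=\prod_{l=1}^m\frac{e^{-z|v^\dagger\bar h_l|^2/\kappa_l}}{\kappa_l}\left[1+z\left\langle J_l\Xi_l+J_l\bar h_l\bar h_l^\dagger J_l^\dagger\right\rangle\right],
\end{equation}
where $\kappa_l=1+zv^\dagger\Xi_lv$ and $J_l=I-z\Xi_lvv^\dagger/\kappa_l$. In particular, if $G=HQH^\dagger$, the entries of $H$ are i.i.d.\ $\mathcal{CN}(0,1)$, and $Q$ has eigenvalues $q_1,\dots,q_m$, then
\begin{equation}\label{ray}
\cM_G(z)=\prod_{l=1}^m\frac{1+q_lz\theta}{1+q_lz}.
\end{equation}

\pf For a matrix of rank one, (\ref{expand}) reads $\exp(-z(hh^\dagger)^U)=e^{-z|v^\dagger h|^2}(1+z\langle hh^\dagger\rangle)$. The weight $e^{-z|v^\dagger h_l|^2}$ has mean $\kappa_l^{-1}e^{-z|v^\dagger\bar h_l|^2/\kappa_l}$, and it tilts the law of $h_l$ to $\mathcal{CN}(J_l\bar h_l,J_l\Xi_l)$. Multiplying over $l$ gives (\ref{rice}). For (\ref{ray}), take $\bar h_l=0$ and $\Xi_l=q_lI$. \done
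\end{proposition}

An independent scalar shadowing factor $g$ replaces $\cM_G(z)$ by $\E\{\cM_G(gz)\}$.

\begin{remark}
For Rayleigh fading and $Q=I/m$, termwise integration in (\ref{Z}) gives
\begin{equation}
\cZ(z)=\sum_{k=0}^{n-1}\binom mk\frac{\delta}{\delta-k}\Big(\frac{z\theta}{m}\Big)^k{}_2F_1\Big(m,k-\delta;k+1-\delta;-\frac zm\Big).
\end{equation}
For $m=1$, this equals $1+(1-\theta)\rho(z)$ with $\rho(z)={}_2F_1(1,-\delta;1-\delta;-z)-1$. If the serving link is of the same type, (\ref{IL}) becomes
\[
\cR=\int_0^\infty\left[1-\Big(\frac{\rho(z)}{1+\rho(z)}\Big)^n\right]\frac{dz}{1+z}.
\]
This is the rate of single--stream MMSE reception (cf.\ \cite{Veetil}). For $n=1$, it is the formula of \cite{ABG}. \done
\end{remark}

\section{Multi--Tier Cellular Networks}\label{S4}
Let $\cM_{t,0}$ and $\cM_{t,I}$ be the MGFs of $G_{t,0}$ and $G_{t,I}$. Let $\cZ_t$ be given by (\ref{Z}) with $\cM_{t,I}$ and $\alpha_t$.

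\begin{theorem}\label{T2}
For arbitrary densities, powers, biases, path--loss exponents, and fading distributions, $\cR=\sum_{t=1}^T\tilde\cR_t$, where
\begin{equation}\label{multi}
\tilde\cR_t=2\pi\lambda_t\int_0^\infty\!\!\int_0^\infty\E_U\,\cL\left\{[1-\cM_{t,0}(z)]\exp\left(-\pi\sum_{\tau=1}^T\lambda_\tau r_{t,\tau}^2\,\cZ_\tau\Big(\frac{B_t}{B_\tau}z\Big)-\frac{(1-\theta)zr^{\alpha_t}}{\SNR_t}\right)\right\}r\,dr\,\frac{dz}{z}
\end{equation}
and $r_{t,\tau}=\left(P_\tau B_\tau r^{\alpha_t}/(P_tB_t)\right)^{1/\alpha_\tau}$. If all the $G_{t,I}$ are isotropic, $\E_U$ can be removed as in \emph{Corollary} \ref{C1}.

\pf See Appendix \ref{A2}. \done
\end{theorem}

For $n=1$, this is \cite[Theorem 2]{DGC}. With a common exponent, the tiers can be merged as in \cite{BK}.

\begin{proposition}\label{P2}
Let $\alpha_t=\alpha$ for all $t$, $\delta=2/\alpha$, and $\sigma^2\ge0$. Put $\lambda_{\rm e}=\sum_t\lambda_t(P_tB_t)^\delta$, and let $\tau$ be a random tier with $\Pr\{\tau=t\}=\lambda_t(P_tB_t)^\delta/\lambda_{\rm e}$. Then $\cR$ is the rate of the single--tier network with density $\lambda_{\rm e}$, unit power, and gains $G_{\tau,0}/B_\tau$ and $G_{\tau,I}/B_\tau$. In particular, (\ref{IL}) applies if $\sigma^2=0$.

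\pf Multiply the positions in tier $t$ by $(P_tB_t)^{-1/\alpha}$. The union of the rescaled tiers is a PPP of density $\lambda_{\rm e}$ with i.i.d.\ tier labels. Its nearest point is the serving BS. A BS at rescaled distance $d$ contributes $d^{-\alpha}G/B_t$. \done
\end{proposition}

\section{Optimal Fading and Optimal Signaling}\label{S5}
From now on, the serving and interfering links of a tier have the same fading distribution. Fading and low--rank transmission then have two opposite effects: they degrade the useful link, but they make the interference easier to suppress. For fixed positions, either effect can prevail. For example, with $n=1$, two equidistant BSs, and no noise, Rayleigh fading raises the rate from $\ln2$ to $1$. We show that the first effect prevails on average over the PPP.

\subsection{Comparison of Received Power and Interference}
The rate is the difference between the mean log--determinants of the total received covariance and of the interference--plus--noise covariance. The next lemma couples these two sums so that the interference has the flatter power profile.

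\begin{lemma}\label{L3}
Consider a single--tier network with i.i.d.\ gains $gW$. Here $g\ge0$ is a scalar with $0<\E\{g\}<\infty$, and $W\succeq0$ is independent of $g$ and has finite mean. For a summable positive sequence $x$, and i.i.d.\ copies $W_i$ of $W$, put
\begin{equation}
\Psi(x)=\E\Big\{\ln\det\Big(\sigma^2I+\sum_ix_iW_i\Big)\Big\}.
\end{equation}
There are random sequences $x$ and $x'$, whose joint law does not depend on $n$ or on the law of $W$, such that
\begin{equation}\label{couple}
\cR=\E\{\Psi(x)-\Psi(x')\}.
\end{equation}
Both sequences are positive, strictly decreasing, and summable. The ratio $x'_i/x_i$ is smaller than $1$ and nondecreasing in $i$.

\pf See Appendix \ref{A3}. \done
\end{lemma}

\subsection{Sharp Upper Bound over All Fading Distributions}
Let $\cR_*(\lambda,\SNR)$ be the rate of the single--antenna network without fading. By \emph{Theorem} \ref{T1}, with $\cZ_*(z)={}_1F_1(-\delta;1-\delta;-z)$,
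\begin{equation}
\cR_*(\lambda,\SNR)=\int_0^\infty\!\!\int_0^\infty\frac{1-e^{-z}}{z}\,e^{-u\cZ_*(z)-z(u/(\pi\lambda))^{\alpha/2}/\SNR}\,du\,dz\ \le\ \cR_*^\infty=\int_0^\infty\frac{1-e^{-z}}{z\,\cZ_*(z)}\,dz .
\end{equation}
For $\alpha=4$, numerical quadrature gives $\cR_*^\infty\approx1.60$ nats, or $2.31$ bits.

\begin{theorem}\label{T3}
Consider a single--tier network whose gains are distributed as $G$, with $\E\{\tr G\}=n$. For every $\sigma^2\ge0$,
\begin{equation}\label{sharp}
\cR\le n\,\cR_*(\lambda,\SNR).
\end{equation}
Equality holds if $G=I$ almost surely. For $\sigma^2>0$, it holds only in this case.

\pf See Appendix \ref{A4}. \done
\end{theorem}

\begin{corollary}\label{C2}
In a multi--tier network with a common path--loss exponent, $\cR\le n\cR_*^\infty$ for all densities, powers, biases, noise levels, and per--tier fading distributions. The constant cannot be improved.

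\pf By \emph{Proposition} \ref{P2}, the network is equivalent to a single tier with i.i.d.\ gains. Absorb their mean power into $P$ and apply \emph{Theorem} \ref{T3}. Equality holds for equal biases, identity gains, and $\sigma^2=0$. \done
\end{corollary}

Thus no fading distribution gives more than $\cR_*^\infty$ per receive antenna, although the receiver suppresses interference optimally.

\subsection{Optimal Input Covariance}
\begin{theorem}\label{T4}
Consider a multi--tier network with a common path--loss exponent, arbitrary biases, and $\sigma^2\ge0$. Let every BS have $m$ antennas and use the same input covariance $Q$, with $\tr Q=1$. Let the gains be $gHQH^\dagger$, where $H$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries. The independent shadowing factor $g$ has any law with finite positive mean, and this law may depend on the tier. Denote the rate by $\cR(Q)$. Then, for all $n$ and $m$,
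\begin{equation}
\cR(Q)\le\cR(I_m/m).
\end{equation}
Moreover, $\cR(I_m/m)$ is nondecreasing in $m$. As $m\to\infty$, it tends to $n$ times the rate of the same network with single antennas and gains $g$.

\pf See Appendix \ref{A5}. \done
\end{theorem}

\begin{remark}
\emph{Theorem} \ref{T4} is a network version of Telatar's result \cite{Telatar}. It shows that the advantage of few streams found in \cite{Blum,Louie,Veetil} does not occur for the average log--determinant rate of a Poisson cellular network. With $g=1$, it also shows that Rayleigh channels approach the bound (\ref{sharp}) as $m\to\infty$. \done
\end{remark}

\section{Conclusion}\label{S6}
We have extended the MGF formula for the average rate of Poisson heterogeneous cellular networks to arbitrary MIMO fading channels. For isotropic interferers, no additional integral is needed. We have also found the largest rate over all fading distributions, and the best common input covariance under Rayleigh fading.

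Three points are left open. For non--isotropic interferers, our formula retains an average over the unit sphere. We have not proved the bound of \emph{Theorem} \ref{T3} for association rules that use the instantaneous interference covariance. Finally, \emph{Theorem} \ref{T4} does not cover input covariances that differ between BSs.

\appendices
\section{Proof of \emph{Lemma} \ref{L1}}\label{A1}
\emph{Step 1: the identity.} The coefficient of $s^{n-1-k}$ in $\det(sI+D)$ is the sum of the principal minors of $D$ of order $k$. Also, $\int_0^\infty s^{n-k}e^{-s}ds=(n-k)!$. Hence (\ref{expand}) gives
\begin{equation}\label{Om}
\Omega(zA)=\frac1{(n-1)!}\int_0^\infty se^{-s}\,\E_U\left\{e^{-za}\det(sI+zD)\right\}ds .
\end{equation}
For $B\succ0$, the covariance of a complex Gaussian vector is
\[
B^{-1}=\pi^{-n}\det B\int_{\mathbb C^n}ww^\dagger e^{-w^\dagger Bw}dw .
\]
Multiply by $B^{-1}$, take the trace, and write $w=\sqrt z\,v$ with $\|v\|=1$. This yields
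\[
\tr B^{-2}=\frac1{(n-1)!}\int_0^\infty z^n\,\E_U\left\{(\det B)\,(v^\dagger B^{-1}v)\,e^{-zv^\dagger Bv}\right\}dz .
\]
Take $B=A+yI$ with $y>0$. By Cramer's rule, $(\det B)(v^\dagger B^{-1}v)=\det(yI+D)$. Therefore
\begin{equation}\label{tr2}
\tr(A+yI)^{-2}=\frac1{(n-1)!}\int_0^\infty z^ne^{-zy}\,\E_U\left\{e^{-za}\det(yI+D)\right\}dz .
\end{equation}
On the other hand, $\int_0^\infty y[(\mu'+y)^{-2}-(\mu+y)^{-2}]\,dy=\ln(\mu/\mu')$ for $\mu,\mu'>0$. Summing over the eigenvalues gives
\[
\ln\det A-\ln\det A'=\int_0^\infty y\left[\tr(A'+yI)^{-2}-\tr(A+yI)^{-2}\right]dy .
\]
Insert (\ref{tr2}) and put $s=zy$. With $a'$ and $D'$ defined from $A'$, the right--hand side becomes
\[
\frac1{(n-1)!}\iint_{(0,\infty)^2} se^{-s}\,\E_U\left\{e^{-za'}\det(sI+zD')-e^{-za}\det(sI+zD)\right\}ds\,\frac{dz}z .
\]
The term in braces is $O(z(1+s)^{n-1})$ for $z\le1$. It is $O(e^{-cz}(1+s)^{n-1})$ for $z\ge1$, with some $c>0$. So the double integral converges absolutely, which justifies the change of variables. Now (\ref{Om}) gives (\ref{frullani}).

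\emph{Step 2: the bounds.} The minors of order $k$ of $D\succeq0$ form a positive semidefinite matrix. Hence $2|\det D_{S,S'}|\le\det D_{S,S}+\det D_{S',S'}$, and (\ref{expand}) gives
\[
\|\exp(-A^U)\|\le2^{n-1}e^{-a}\det(I+D).
\]
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $A$. Let $w_1,\dots,w_n$ be the squared moduli of the coordinates of $v$ in an eigenbasis. By Cramer's rule,
\[
\det(I+D)=\sum_iw_i\prod_{j\ne i}(1+\mu_j).
\]
For each $i$, we have $2a\ge\mu_{\min}(A)+\sum_{j\ne i}w_j\mu_j$. The vector $(w_j)_{j\ne i}$ has density $(n-1)!$ on a subset of $[0,1]^{n-1}$, and $\int_0^1e^{-w\mu/2}dw\le3/(1+\mu)$. It follows that
\[
\E_U\{e^{-a}\det(I+D)\}\le n!\,3^{n-1}e^{-\mu_{\min}(A)/2}.
\]
This proves the first bound in (\ref{bounds}), and also the second when $\tr A>1$. If $\tr A\le1$, then $\|A^U\|\le n\tr A$, so $\|\exp(-A^U)-1\|\le e^{n\tr A}-1\le e^n\tr A$. \done

\section{Proof of \emph{Theorems} \ref{T1} and \ref{T2}}\label{A2}
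We use the generating functional of a PPP in the following form. If the PPP has intensity measure $\Lambda$, and $f$ takes values in $\Alg$ with $\int\|f-1\|\,d\Lambda<\infty$, then
\begin{equation}\label{pgfl}
\E\Big\{\prod_bf(b)\Big\}=\exp\int(f-1)\,d\Lambda .
\end{equation}
To see this, expand $\prod_b[1+(f(b)-1)]$ over finite sets of points and use that the factorial moment measures are the powers of $\Lambda$. The expansion is dominated by $\prod_b(1+\|f(b)-1\|)$, which has finite mean.

\emph{Step 1: one tier.} The variable $u=\pi\lambda d_0^2$ is exponential with unit mean. Given $u$, the ratios $s_b=d_b^2/d_0^2$ of the interferers form a PPP of rate $u$ on $(1,\infty)$. Dividing by $Pd_0^{-\alpha}$ puts (\ref{rate}) in the form of \emph{Lemma} \ref{L2}, with
\[
X=G_0,\qquad W=cI+\sum_{b\ne0}s_b^{-\alpha/2}G_b,\qquad c=\frac{(u/(\pi\lambda))^{\alpha/2}}{\SNR}.
\]
Given $u$, the mean of $\tr W$ is $nc+2u\,\E\{\tr G_I\}/(\alpha-2)$, and $\mu_{\min}(W)\ge c$. Thus $\Delta$ has finite mean, even after averaging over $u$.

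Fix $z$. By (\ref{bounds}) and $\alpha>2$,
\[
\E_U\int_1^\infty\E\left\{\|\exp(-zs^{-\alpha/2}G_I^U)-1\|\right\}ds<\infty .
\]
So, for almost every $U$, (\ref{Z}) is well defined and (\ref{pgfl}) applies to the marked points $(s_b,G_b)$. Given $u$, we obtain
\[
\cM_W(z)=\exp\left(-(1-\theta)cz-u[\cZ(z)-1]\right).
\]
Insert this in (\ref{hamdi}) and integrate against $e^{-u}du$. By (\ref{fubini}), the integrals over $u$ and $z$ can be exchanged. This proves (\ref{main}).

\emph{Step 2: no noise.} Now $c=0$, and we need another lower bound on $\mu_{\min}(W)$. Since $\E\{G_I\}\succ0$, the law of large numbers gives $L$ and $\epsilon>0$ such that a sum of $L$ interfering gains is $\succeq\epsilon I$ with probability at least $1/2$. Order the interferers by distance and split them into consecutive blocks of size $L$. Let $\nu$ be the index of the first block with this property. It is geometric and independent of the positions, and
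\[
\mu_{\min}(W)\ge\epsilon\,(d_0/d_{L\nu})^\alpha .
\]
Since $\E\{\ln(d_k^2/d_0^2)\}=\sum_{j=1}^k1/j\le k$, the mean of $\Delta$ is again finite. Hence (\ref{main}) holds without the noise term.

For fixed $z$, the elements $\exp(-u\cZ)$ and $\cM_0\exp(-u\cZ)$ equal $e^{-u}$ times an MGF. By (\ref{bounds}), their norms are integrable over $(u,U)$, so we may integrate over $u$ first. The scalar part of $\cZ$ is at least $1$, and therefore $\int_0^\infty\exp(-u\cZ)\,du=\cZ^{-1}$. This proves (\ref{IL}).

\emph{Step 3: several tiers.} A BS of tier $t$ at distance $r$ is the serving BS exactly when, for every $\tau$, no other BS of tier $\tau$ is closer than $r_{t,\tau}$. Thus $(t^*,d_0)$ has density
\[
2\pi\lambda_tr\exp\Big(-\pi\sum_\tau\lambda_\tau r_{t,\tau}^2\Big).
\]
Given $(t^*,d_0)=(t,r)$, the interferers of tier $\tau$ form independent PPPs outside the disks of radii $r_{t,\tau}$. After division by $P_tr^{-\alpha_t}$, a tier--$\tau$ interferer at distance $r_{t,\tau}\sqrt s$ contributes $(B_t/B_\tau)s^{-\alpha_\tau/2}G_b$. These values of $s$ form a PPP of rate $\pi\lambda_\tau r_{t,\tau}^2$ on $(1,\infty)$. As in Step 1,
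\[
\cM_W(z)=\exp\Big(-\frac{(1-\theta)zr^{\alpha_t}}{\SNR_t}-\pi\sum_\tau\lambda_\tau r_{t,\tau}^2\big[\cZ_\tau(B_tz/B_\tau)-1\big]\Big).
\]
The conditional mean of $\Delta$ is $O(1+|\ln r|)$, which is integrable against the density above. Now \emph{Lemma} \ref{L2} and (\ref{fubini}) give (\ref{multi}). The isotropic case follows as in \emph{Corollary} \ref{C1}. \done

\section{Proof of \emph{Lemma} \ref{L3}}\label{A3}
We have
\[
\cR=\E\{\ln\det(\sigma^2I+Pd_0^{-\alpha}G_0+Y)\}-\E\{\ln\det(\sigma^2I+Y)\}.
\]
Both terms are finite, by Jensen's inequality applied conditionally on $d_0$.

Let $\kappa=P(\pi\lambda)^{1/\delta}$ and $s_b=\pi\lambda d_b^2$. Then BS $b$ contributes $\kappa(s_b/g_b^\delta)^{-1/\delta}W_b$. In the first term, the $s_b$ form a unit--rate PPP on $(0,\infty)$. In the second term, they form a unit--rate PPP on $(u,\infty)$, where $u$ is exponential with unit mean.

By the mapping theorem, the points $s_b/g_b^\delta$ with $s_b>u$ and $g_b>0$ form a PPP whose mean number of points in $(0,y]$ is
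\[
\psi_u(y)=\E\{(yg^\delta-u)_+\}.
\]
This function of $y$ is continuous and unbounded, and it is strictly increasing where it is positive. Let $\Gamma_1<\Gamma_2<\dots$ be a unit--rate PPP independent of $u$, and put
\[
y_i=\psi_u^{-1}(\Gamma_i),\qquad x'_i=\kappa y_i^{-1/\delta},\qquad x_i=\kappa\left(\Gamma_i/\E\{g^\delta\}\right)^{-1/\delta}.
\]
Then $x$ and $x'$ have the laws of the ordered scalar factors in the first and second terms, respectively. The $W_b$ are i.i.d.\ and independent of these factors, so (\ref{couple}) holds. The sequence $x$ is summable because $\delta<1$. Finally,
\[
\left(\frac{x'_i}{x_i}\right)^\delta=\frac{\psi_u(y_i)}{y_i\,\E\{g^\delta\}}=\frac{\E\{(g^\delta-u/y_i)_+\}}{\E\{g^\delta\}},
\]
which is smaller than $1$ and nondecreasing in $i$. \done

\section{Proof of \emph{Theorem} \ref{T3}}\label{A4}
If $G=I$, equality is immediate from (\ref{rate}). By monotone convergence, it is enough to prove the bound for $\sigma^2>0$. Apply \emph{Lemma} \ref{L3} with $g=1$ and $W=G$. Fix $x$ and $x'$, and put $X=\sum_ix_i$, $X'=\sum_ix'_i$, $c=X/X'>1$, and $y=cx'$.

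\emph{Step 1: $\Psi(x)\le\Psi(y)$.} Let $A=\sigma^2I+\sum_iy_iG_i$ and $e_i=\E\{\tr(A^{-1}G_i)\}\in[0,n/\sigma^2]$. Concavity of $\ln\det$ gives, for every summable positive sequence $\tilde y$,
\begin{equation}\label{tangent}
\Psi(\tilde y)-\Psi(y)\le\sum_i(\tilde y_i-y_i)e_i .
\end{equation}
Let $\tilde y$ be $y$ with entries $i$ and $i+1$ exchanged. Since $\Psi$ is symmetric, (\ref{tangent}) gives $0\le(y_i-y_{i+1})(e_{i+1}-e_i)$. Thus $e_i$ is nondecreasing.

The ratio $y_i/x_i$ is nondecreasing and $\sum_i(x_i-y_i)=0$. So there is a $j$ such that $x_i\ge y_i$ for $i\le j$ and $x_i\le y_i$ for $i>j$. Taking $\tilde y=x$ in (\ref{tangent}), we obtain
\[
\Psi(x)-\Psi(y)\le\sum_i(x_i-y_i)(e_i-e_j)\le0 .
\]

\emph{Step 2: scaling.} Let $\mu$ be a uniformly chosen eigenvalue of $\sum_ix'_iG_i$, so that $\E\{\mu\}=X'$. The function $\varphi(\mu)=\ln[(\sigma^2+c\mu)/(\sigma^2+\mu)]$ is strictly concave, because $c/(\sigma^2+c\mu)>1/(\sigma^2+\mu)$. Hence
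\begin{equation}\label{jensen}
\Psi(y)-\Psi(x')=n\,\E\{\varphi(\mu)\}\le n\,\varphi(X')=n\ln\frac{\sigma^2+X}{\sigma^2+X'} .
\end{equation}

Add the two inequalities and average over $(x,x')$. By \emph{Lemma} \ref{L3} with $n=1$ and $W=1$, the mean of the last logarithm is $\cR_*(\lambda,\SNR)$. This proves (\ref{sharp}).

Equality in (\ref{sharp}) forces equality in (\ref{jensen}) for almost every $(x,x')$. Then $\sum_ix'_iG_i=X'I$ almost surely. A sum of independent terms is deterministic only if every term is, so $G=I$. \done

\section{Proof of \emph{Theorem} \ref{T4}}\label{A5}
\emph{Step 1: a formula for the Hessian.} Let $h_1,\dots,h_L$ be i.i.d.\ $\mathcal{CN}(0,I)$, with $L\ge n$. For positive powers $p=(p_1,\dots,p_L)$, put
\[
F(p)=\E\Big\{\ln\det\sum_\ell p_\ell h_\ell h_\ell^\dagger\Big\}.
\]
Let $K(z)$ be a sum of independent Bernoulli variables with means $zp_\ell/(1+zp_\ell)$. By (\ref{ray}), the MGF of $\sum_\ell p_\ell h_\ell h_\ell^\dagger$ is $\E\{\theta^{K(z)}\}$. Therefore (\ref{frullani}) and (\ref{Ltheta}) give
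\begin{equation}
F(p)=\int_0^\infty\left[\Omega(zI)-\E\{(n-K(z))_+\}\right]\frac{dz}{z}.
\end{equation}
Fubini's theorem applies by (\ref{bounds}), because the extreme eigenvalues of a nonsingular Wishart matrix have integrable logarithms.

We differentiate with respect to the variables $\ln p_\ell$. The derivative of the $\ell$th Bernoulli mean is $f(zp_\ell)$, where $f(y)=y/(1+y)^2$. The first and second derivatives of the integrand are bounded by a constant times $\sum_\ell f(zp_\ell)/z$, so we may differentiate under the integral. The second difference $(n-k-2)_+-2(n-k-1)_++(n-k)_+$ equals $1$ if $k=n-1$, and $0$ otherwise. Thus, for $\ell\ne\ell'$,
\begin{equation}\label{w}
-\frac{\partial^2F}{\partial\ln p_\ell\,\partial\ln p_{\ell'}}=w_{\ell,\ell'}:=\int_0^\infty f(zp_\ell)f(zp_{\ell'})\Pr\{K_{\ell,\ell'}(z)=n-1\}\,\frac{dz}z .
\end{equation}
Here $K_{\ell,\ell'}$ is $K$ without the terms $\ell$ and $\ell'$. Since $F(cp)=F(p)+n\ln c$, every row of the Hessian sums to zero. The mixed derivative of $F$ in two directions $\beta$ and $\gamma$ is therefore
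\begin{equation}\label{lap}
\sum_{\ell<\ell'}w_{\ell,\ell'}(\beta_\ell-\beta_{\ell'})(\gamma_\ell-\gamma_{\ell'}).
\end{equation}

\emph{Step 2: a four--point inequality.} For any four distinct indices, labeled $1,2,3,4$, we claim that
\begin{equation}\label{four}
p_1p_4=p_2p_3\quad\text{and}\quad p_1+p_4\ge p_2+p_3\qquad\Longrightarrow\qquad w_{1,4}\le w_{2,3}.
\end{equation}
Fix $z$ and put $y_j=zp_j$. Let $\pi_k$ be the probability that the other $L-4$ Bernoulli variables sum to $k$, with $\pi_k=0$ for $k<0$. Up to the common factor $1/(z\prod_{j=1}^4(1+y_j))$, the integrands of $w_{1,4}$ and $w_{2,3}$ in (\ref{w}) are
\[
\frac{y_1y_4\left[\pi_{n-1}+(y_2+y_3)\pi_{n-2}+y_2y_3\pi_{n-3}\right]}{(1+y_1)(1+y_4)}
\qquad\text{and}\qquad
\frac{y_2y_3\left[\pi_{n-1}+(y_1+y_4)\pi_{n-2}+y_1y_4\pi_{n-3}\right]}{(1+y_2)(1+y_3)} .
\]
The first numerator is at most the second, and the first denominator is at least the second. This proves (\ref{four}).

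\emph{Step 3: finitely many BSs.} Let $x$ and $x'$ be positive nonincreasing vectors of the same length, at least $n$, with $x'_i/x_i$ nondecreasing. Let $q_1\ge\dots\ge q_m>0$, and let $\bar q=(1/m,\dots,1/m)$. Index the powers by pairs $(i,l)$, and write $F(x\otimes q)$ for the value of $F$ at $p_{(i,l)}=x_iq_l$. We claim that
\begin{equation}\label{finite}
F(x\otimes q)-F(x'\otimes q)\le F(x\otimes\bar q)-F(x'\otimes\bar q).
\end{equation}
Put $\beta_i=\ln(x'_i/x_i)$ and $\gamma_l=\ln(\bar q_l/q_l)$. Both are nondecreasing. For $(s_1,s_2)\in[0,1]^2$, let
\[
p_{(i,l)}=\left(x_ie^{s_1\beta_i}\right)\left(q_le^{s_2\gamma_l}\right).
\]
The first factor is nonincreasing in $i$, and the second is nonincreasing in $l$. By (\ref{lap}),
\[
\frac{\partial^2F}{\partial s_1\partial s_2}=\sum_{i<i'}\sum_{l<l'}(\beta_{i'}-\beta_i)(\gamma_{l'}-\gamma_l)\left[w_{(i,l),(i',l')}-w_{(i,l'),(i',l)}\right].
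\]
The two pairs of powers in each bracket have the same product, and the sum of the first pair is at least that of the second. By (\ref{four}), every bracket is nonpositive. Integrating over the unit square gives (\ref{finite}).

\emph{Step 4: noise and infinitely many BSs.} Let $\sigma^2>0$. By \emph{Proposition} \ref{P2}, the network is equivalent to a single tier with gains $(g_\tau/B_\tau)W$, where $W=HQH^\dagger$. Take $x$ and $x'$ from \emph{Lemma} \ref{L3}, and write $\Psi_Q$ for $\Psi$. Let $q$ be the spectrum of $Q$, and assume first that $Q\succ0$.

Truncate both sequences after $M$ terms, and append to each of them $N\ge n$ terms equal to $\sigma^2/N$. For $\sigma^2/N\le x'_M$, the resulting vectors satisfy the hypotheses of Step 3, because $x'_i/x_i\le1$. The appended terms contribute
\[
Y_N=\frac{\sigma^2}{N}\sum_{j=1}^NH_jQH_j^\dagger .
\]
This is a reverse martingale, and it converges to $\sigma^2I$ because $\tr Q=1$. Let $A$ be the contribution of the first $M$ terms. Then $-\ln\det(A+Y_N)$, for $N\ge n$, is an integrable reverse submartingale. Its means are bounded below, by Jensen's inequality. It therefore converges in $L^1$, and (\ref{finite}) passes to the limit $N\to\infty$.

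The map $A\mapsto\ln\det(\sigma^2I+A)$ is $\sigma^{-2}$--Lipschitz on $A\succeq0$ in the trace norm. So we may also let $M\to\infty$, and we may approximate a singular $Q$ by positive definite matrices of unit trace. For every $Q$, this gives
\begin{equation}\label{infinite}
\Psi_Q(x)-\Psi_Q(x')\le\Psi_{I_m/m}(x)-\Psi_{I_m/m}(x').
\end{equation}
Averaging and using (\ref{couple}) proves $\cR(Q)\le\cR(I_m/m)$.

\emph{Step 5: dependence on $m$.} Take $Q=\mathrm{diag}(I_{m-1}/(m-1),0)$ in (\ref{infinite}). This shows that the right--hand side of (\ref{infinite}), which is nonnegative, is nondecreasing in $m$. As $m\to\infty$, we have $HH^\dagger/m\to I$ in $L^1$. By the Lipschitz bound, the right--hand side tends to
\[
n\ln\frac{\sigma^2+\sum_ix_i}{\sigma^2+\sum_ix'_i}.
\]
Monotone convergence and \emph{Lemma} \ref{L3} with $n=1$ and $W=1$ give the stated limit.

Finally, all the rates involved increase as $\sigma^2\downarrow0$, and two increasing limits can be exchanged. Hence all the statements extend to $\sigma^2=0$. \done

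\end{document}
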